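\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,lmodern,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\PC}{\hat{\mathcal{C}}}
\newcommand{\OC}{\mathcal{O}_{\mathcal{C}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Cong}{\mathrm{Cong}}
\newcommand{\Shl}{\mathrm{Shl}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathbf{Fun}}
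\newcommand{\CAT}{\mathbf{CAT}_{\infty}}
\newcommand{\ICat}{\mathbf{Cat}_{\infty}}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the equivalence of five notions\\ of $(\infty,1)$-site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stenzel has classified the accessible left exact localizations of an $\infty$-topos by higher closure operators and by higher Lawvere-Tierney operators, and those of a presheaf $\infty$-topos also by sheaves of $\OC$-ideals and by geometric kernels. We give a short proof of the whole theorem. Three of the four comparisons follow from one observation: a map over an object $B$ is a base change of its own product with $B$. The fourth is a direct check of the axioms of a strongly saturated class. The proof also shows that the compositionality and \'etaleness conditions in the definitions are redundant.
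\end{abstract}

\tableofcontents

\section{Introduction}

A subtopos of an ordinary topos can be specified by a closure operator, by a Lawvere-Tierney topology or, for presheaves, by a Grothendieck topology. These structures only involve monomorphisms, which do not determine all left exact localizations of an $\infty$-topos. In \cite{St}, Stenzel defined versions that involve arbitrary maps and proved the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{St}}]\label{main}
For every $\infty$-topos $\B$ there are order isomorphisms between the following classes, each taken up to equivalence.
\begin{enumerate}
\item Accessible left exact reflective localizations of $\B$.
\item Higher closure operators on $\B$.
\item Higher Lawvere-Tierney operators on $\B$.
\end{enumerate}
If $\B=\PC$ is the $\infty$-topos of presheaves on a small $\infty$-category $\C$, the list extends by two more classes.
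\begin{enumerate}[resume]
\item Sheaves of accessible $\OC$-ideals.
\item Accessible geometric kernels on $\C$.
\end{enumerate}
\end{theorem}

The proof in \cite{St} passes through factorization systems and the monadicity theorem. For 3.\ it constructs a transfinite tower of strict universes and compares it coherently with the target fibration. For 4.\ it uses Kan extensions of diagrams of $\infty$-toposes, and for 5.\ the theorem of Anel and Leena Subramaniam on lex modulators, which rests on a transfinite plus-construction \cite{AS}. The proof below needs none of these steps and uses no result of \cite{St}.

In Section~\ref{secsystems} we observe that an idempotent monad on a diagram of $\infty$-categories is just a family of reflective subcategories respected by the transition functors. This removes all questions of coherence. We then show that a left exact family of this kind on the slices of $\B$ comes from a single localization of $\B$ (Proposition~\ref{key}). Section~\ref{secoperators} deduces the comparison of 1., 2.\ and 3., and Section~\ref{secpresheaves} treats 4.\ and 5. Theorem~\ref{main} is the conjunction of Theorems~\ref{closure}, \ref{lt}, \ref{ideals} and \ref{kernels}. All definitions are recalled along the way. Two phrases in those of 4.\ and 5.\ have a second reading under which the correspondence fails. We give them the meaning they have in the proofs of \cite{St}; see Remarks~\ref{remnatural} and \ref{remaccessible}.

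Several ingredients have precedents. The formula for the localization of a slice in Lemma~\ref{slice} goes back to Cassidy, H\'ebert and Kelly \cite{CHK}. Congruences of $\infty$-toposes are studied in \cite{ABFJ}, and their relation to families of reflective subcategories of slices in \cite[Appendix A]{RSS}. The case $\G=\B$ of Proposition~\ref{key} is close to the description of internal subtoposes in the general theory of Martini and Wolf \cite{MW}. The redundancy of compositionality has a type theoretic counterpart in the Coq HoTT library \cite{Coq}: a reflective subuniverse that preserves fibers is a modality. Lemma~\ref{monad} is a variant of the uniqueness of idempotent algebra structures (\cite[Proposition 4.8.2.9]{HA}, \cite[Section 4.2]{Ma}). The cancellation step in Theorem~\ref{kernels} is modelled on the characterizations of left exact modalities in \cite[Theorem 3.1]{RSS}.

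\begin{notation*}
Reflective subcategories are full and replete, and their objects are called \emph{local}. A \emph{local equivalence} is a map inverted by the reflector, and a \emph{reflection} is a local equivalence with local codomain. We order localizations, and all structures made of them, by inclusion of local equivalences. Base change along $f$ is written $f^*$, and its left adjoint $\Sigma_f$. Throughout, $\B$ is an $\infty$-topos, so its colimits are universal. As in \cite{St}, we assume a larger universe that contains $\B$ and the class of small cardinals. The $(\infty,2)$-category of large $\infty$-categories is $\CAT$.
\end{notation*}

\section{Reflective systems over $\infty$-toposes}\label{secsystems}

\subsection{Preliminary notions}

A class of maps is \emph{strongly saturated} if it has the 2-out-of-3 property and is closed under pushouts and under small colimits of arrows. It is \emph{of small generation} if it is the least such class containing some set.

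\begin{proposition}[{\cite[Propositions 5.5.4.15, 5.5.4.16, 6.2.1.1]{HTT}}]\label{lurie}
In a presentable $\infty$-category the following hold.
\begin{enumerate}
\item The maps inverted by a cocontinuous functor to a presentable $\infty$-category form a strongly saturated class of small generation.
\item Every strongly saturated class of small generation is the class of local equivalences of a unique accessible reflective localization.
\item A reflective localization is left exact if and only if its local equivalences are stable under base change.
\end{enumerate}
\end{proposition}

In this paper a \emph{congruence} is a strongly saturated class of small generation that is stable under base change. By Proposition~\ref{lurie}, the ordered class $\Cong(\B)$ of congruences is isomorphic to class 1.\ of Theorem~\ref{main}. We will compare the other four classes with $\Cong(\B)$.

\begin{definition}
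Let $F\colon I\to\CAT$ be a diagram. A \emph{reflective system} on $F$ is a family of reflective subcategories $\E_i\subseteq F(i)$ such that every transition functor preserves local objects and local equivalences. Equivalently, every transition functor preserves reflections.
\end{definition}

A homotopy-coherent monad on $F$ is an associative algebra $T$ in the monoidal $\infty$-category $\M$ of endomorphisms of $F$ in $\Fun(I,\CAT)$; see \cite{Ha} for the comparison of the usual definitions. It is \emph{idempotent} if its multiplication is invertible.

\begin{lemma}\label{monad}
Taking the essential images of the functors $T_i$ is a bijection from equivalence classes of idempotent monads on $F$ to reflective systems on $F$.
\end{lemma}

\begin{proof}
The unit of an idempotent monad is pointwise a reflection onto the image \cite[Proposition 5.2.7.4]{HTT}. It is natural in $i$, so the images form a reflective system.

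Conversely, fix a reflective system. The reflections span a full subfunctor $R\subseteq F^{\Delta^1}$. The source map $R\to F$ is a pointwise equivalence, so its $\infty$-category of sections is contractible. This is the full subcategory $\N\subseteq\M_{1/}$ on those $\eta\colon 1\to T$ which are pointwise reflections onto the $\E_i$.

It remains to see that such an $\eta$ is the unit of exactly one monad structure, and that this structure is idempotent. The $\infty$-category $\M_{1/}$ is monoidal, as a fiber of the monoidal source functor $\M^{\Delta^1}\to\M$. Moreover $\Alg(\M_{1/})\simeq\Alg(\M)_{1/}\simeq\Alg(\M)$, because $1$ is the initial algebra. Now $\N$ is closed under the monoidal product, so together with the initial object $1$ it spans a full monoidal subcategory of $\M_{1/}$ in which $\eta$ is terminal. A terminal object carries a unique algebra structure \cite[Section 3.2.2]{HA}. The multiplication is a map in $\N$, hence invertible.
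\end{proof}

The definitions in \cite{St} ask monads to preserve limits and colimits in the formal sense of \cite[Section 2.3]{RV}. Call a (co)limit cone in $F(i)$ \emph{stable} if every transition functor takes it to a (co)limit cone.

\begin{lemma}\label{formal}
An endomorphism $T$ of $F$ formally preserves the (co)limits of shape $K$ that exist in $F$ if and only if each $T_i$ preserves stable (co)limit cones of shape $K$.
\end{lemma}

\begin{proof}
A cocone $d\to\Delta c$ under a family of diagrams $d\colon D\to F^K$ is a formal colimit if and only if the induced map of comma objects $c\downarrow F\to d\downarrow\Delta$ is an equivalence \cite[Theorem 3.5.3]{RV}. Comma objects and equivalences are pointwise, so this says that each element of each $D(i)$ yields a colimit cone in $F(i)$. These cones are stable by naturality. Every stable cone occurs in this way, with $D$ freely generated by one element. Limits are dual.
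\end{proof}

\subsection{Congruences and reflective systems}

Let $\B_{/-}\colon\B^{op}\to\CAT$ be the diagram of slices and base change functors. For a class $W$ of maps in $\B$, let $W_{/B}$ be the class of maps in $\B_{/B}$ whose underlying map lies in $W$.

\begin{lemma}\label{slice}
Let $W$ be a congruence with localization $L\colon\B\to\E\subseteq\B$. Then the classes $W_{/B}$ are the local equivalences of a reflective system on $\B_{/-}$, whose monad is given by
\[T_BX=B\times_{LB}LX.\]
Each $T_B$ is left exact, and preserves $\mu$-filtered colimits if $L\colon\B\to\B$ does. The local objects over $B$ form an $\infty$-topos equivalent to $\E_{/LB}$, on which $f^*$ acts as $(Lf)^*$.
\end{lemma}

\begin{proof}
The functor $\B_{/B}\to\E_{/LB}$ induced by $L$ is left exact, inverts exactly $W_{/B}$, and has the right adjoint $Z\mapsto B\times_{LB}Z$. The counit $L(B\times_{LB}Z)\to Z$ is invertible because $L$ is left exact. So this is a reflective localization with monad $T_B$. Base change along $f\colon A\to B$ preserves local equivalences because $W$ is stable under base change. It preserves local objects, and acts on them as claimed, because $f^*(B\times_{LB}Z)\simeq A\times_{LA}(Lf)^*Z$. The claim about colimits follows from their universality.
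\end{proof}

\begin{proposition}\label{key}
Let $\G\subseteq\B$ be either $\B$ itself, or a small full subcategory such that every object of $\B$ is the colimit of a small diagram in $\G$. Then $W\mapsto(W_{/B})_{B\in\G}$ is an order isomorphism from $\Cong(\B)$ to the class of reflective systems on $\B_{/-}|_{\G^{op}}$ that consist of accessible left exact localizations.
\end{proposition}

\begin{proof}
Take such a system, with reflectors $\rho_B\colon\B_{/B}\to\E_B$ and classes of local equivalences $W_B$. Put
\[W=\{u\mid A\times u\in W_A\text{ for all }A\in\G\}.\]
We claim that $W_{/B}=W_B$ for all $B\in\G$. Let $u\colon X\to Y$ be a map over $B$.

Suppose $u\in W$, so that $B\times u\in W_B$. In $\B_{/B}$, the map $u$ is the base change of $B\times u\colon B\times X\to B\times Y$ along the graph $Y\to B\times Y$. As $\rho_B$ is left exact, $u\in W_B$.

Suppose $u\in W_B$, and let $A\in\G$. Write $A\times B=\colim_kG_k$ with $G_k\in\G$, and let $a_k\colon G_k\to A$ and $b_k\colon G_k\to B$ be the projections. By universality of colimits,
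\[A\times u\simeq\colim_k\Sigma_{a_k}b_k^*u\]
as maps over $A$. The functor $b_k^*$ preserves local equivalences. So does $\Sigma_{a_k}$, since its right adjoint preserves local objects. Hence $A\times u\in W_A$, and the claim is proved.

The class $W$ consists of the maps inverted by all the cocontinuous left exact functors $\rho_A(A\times-)$, so it is strongly saturated and stable under base change. It is of small generation by Proposition~\ref{lurie}: if $\G=\B$ then $W=W_1$ by the claim, and if $\G$ is small then $W$ is the class inverted by one cocontinuous functor $\B\to\prod_{A\in\G}\E_A$. Thus the system comes from the congruence $W$.

Finally, a congruence contains $u$ if and only if it contains $A\times u$ for all $A\in\G$. Indeed, these maps are base changes of $u$, and $u\simeq\colim_k(A_k\times u)$ when $1=\colim_kA_k$. So the two assignments are mutually inverse, and both preserve inclusions.
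\end{proof}

\section{Operators on $\infty$-toposes}\label{secoperators}

\subsection{Higher closure operators}

Straightening \cite[Section 3.2]{HTT} identifies the $(\infty,2)$-category of cartesian fibrations over $\B$ with $\Fun(\B^{op},\CAT)$, and the target fibration $\B^{\Delta^1}\to\B$ with $\B_{/-}$. A monad is \emph{left exact} if it preserves finite limits, and \emph{accessible} if it preserves small $\mu$-filtered colimits for some regular cardinal $\mu$.

\begin{definition}[{\cite[Section 4.1]{St}}]
A \emph{higher closure operator} on $\B$ is a left exact accessible idempotent monad $T$ on $\B_{/-}$ which is \emph{compositional}: for all maps $f\colon X\to Y$ and $g\colon Y\to B$ there is an equivalence $T(gf)\simeq T(g)\circ T(\eta_g f)$ over $B$, where $\eta_g\colon Y\to T_BY$ is the unit.
\end{definition}

\begin{theorem}\label{closure}
The equivalence classes of higher closure operators on $\B$ form an ordered class isomorphic to $\Cong(\B)$.
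\end{theorem}

\begin{proof}
All small limits and colimits in the slices of $\B$ are stable. By Lemmata~\ref{monad} and \ref{formal}, a left exact accessible idempotent monad on $\B_{/-}$ is therefore a reflective system whose functors $T_B$ are left exact and preserve $\mu$-filtered colimits for some common $\mu$. By Proposition~\ref{key} with $\G=\B$ and Lemma~\ref{slice}, these systems correspond to congruences. Each of them is compositional: $L$ inverts $\eta_g$, so over $B$ we have
\[T_{T_BY}X\simeq T_BY\times_{LY}LX\simeq B\times_{LB}LX=T_BX.\qedhere\]
\end{proof}

\subsection{Higher Lawvere-Tierney operators}

For a regular cardinal $\fe$, let $\Shl(\fe)$ be the ordered class of regular cardinals $\kappa\gg\fe$ in the sense of \cite[Definition 5.4.2.8]{HTT}. These classes are unbounded and shrink as $\fe$ grows. We use three standard facts.
\begin{itemize}
\item For every accessible functor between presentable $\infty$-categories there is an $\fe$ such that the functor preserves $\kappa$-compact objects for all $\kappa\in\Shl(\fe)$ (\cite[Remark 5.4.2.15]{HTT}; cf.\ \cite[Theorem 2.19]{AR}).
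\item There is a $\fb$ such that, for $\kappa\in\Shl(\fb)$, the $\kappa$-compact objects of $\B$ are closed under finite limits and the relatively $\kappa$-compact maps have a classifier $\pi_\kappa$ \cite[Section 6.1.6]{HTT}. Here $X\to B$ is \emph{relatively $\kappa$-compact} if $A\times_BX$ is $\kappa$-compact for every $A\to B$ with $A$ $\kappa$-compact.
\item The Yoneda embedding, applied levelwise to complete Segal objects, identifies the $(\infty,2)$-category $\ICat(\B)$ of internal $\infty$-categories with a full sub-$(\infty,2)$-category of $\Fun(\B^{op},\CAT)$ closed under small limits and cotensors \cite{St24}.
\end{itemize}
By the last fact, a diagram $\Shl(\fe)\to\ICat(\B)$ may be viewed as a diagram on $I=\Shl(\fe)\times\B^{op}$ without changing its endomorphisms or comma objects. So Lemmata~\ref{monad} and \ref{formal} apply to it.

Let $\B^\kappa_{/B}\subseteq\B_{/B}$ be the full subcategory of relatively $\kappa$-compact maps. The nerve $\U_\kappa\in\ICat(\B)$ of $\pi_\kappa$ is the internal $\infty$-category that represents $B\mapsto\B^\kappa_{/B}$. The nerves form a diagram $\U_\bullet$ on $\Shl(\fb)$ whose transition maps represent the inclusions.

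\begin{definition}[{\cite[Section 4.2]{St}}]
A \emph{higher Lawvere-Tierney operator} on $\B$ is a cardinal $\fe\in\Shl(\fb)$ together with a left exact accessible idempotent monad on $\U_\bullet|_{\Shl(\fe)}$ in $\Fun(\Shl(\fe),\ICat(\B))$ which is \emph{compositional}: for each $\kappa$, the relatively $\kappa$-compact maps that are local over their codomain are closed under composition. Two operators are \emph{equivalent} if their restrictions to some $\Shl(\fe')$ are equivalent monads. Operators are likewise compared in the order after restriction.
\end{definition}

In \cite{St} the diagram $\U_\bullet$ is realized by strict universes in a model category. The argument below applies to any realization, because reflective systems and stable cones depend only on the homotopy classes of the individual transition functors.

\begin{theorem}\label{lt}
The equivalence classes of higher Lawvere-Tierney operators on $\B$ form an ordered class isomorphic to $\Cong(\B)$.
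\end{theorem}

\begin{proof}
By Lemma~\ref{monad}, an idempotent monad on $\U_\bullet|_{\Shl(\fe)}$ is a family of reflective subcategories $\E_{\kappa,B}\subseteq\B^\kappa_{/B}$ whose reflections are preserved by base change and by enlarging $\kappa$. Every small diagram in $\B_{/B}$ lies in some $\B^\kappa_{/B}$. Hence the unions $\E_B=\bigcup_\kappa\E_{\kappa,B}$ form a reflective system on $\B_{/-}$ with the same reflections, and $\E_{\kappa,B}=\E_B\cap\B^\kappa_{/B}$. In particular, two such monads agree on some $\Shl(\fe')$ exactly when they have the same unions, and they are ordered as their unions are.

A small cone in $\B^\kappa_{/B}$ is a stable (co)limit cone if and only if it is a (co)limit cone in $\B_{/B}$, since the levels exhaust $\B_{/B}$ and base change preserves (co)limits. By Lemma~\ref{formal}, the monad is therefore left exact, or preserves $\mu$-filtered colimits, if and only if all the resulting endofunctors $T_B$ of $\B_{/B}$ have that property. So Proposition~\ref{key} embeds the ordered class of operators in $\Cong(\B)$.

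For surjectivity, let $W$ be a congruence with localization $L$. Choose $\fe\in\Shl(\fb)$ such that $L\colon\B\to\B$ preserves $\kappa$-compact objects for all $\kappa\in\Shl(\fe)$. If $X\in\B^\kappa_{/B}$ and $A\to B$ is a map with $A$ $\kappa$-compact, then
\[A\times_BT_BX\simeq A\times_{LA}L(A\times_BX)\]
is a pullback of $\kappa$-compact objects, hence $\kappa$-compact. Thus the system of Lemma~\ref{slice} restricts to $\U_\bullet|_{\Shl(\fe)}$, where it defines a left exact accessible idempotent monad. A map is local over its codomain if and only if its naturality square for $1\to L$ is cartesian. Cartesian squares compose, and so do relatively $\kappa$-compact maps. The monad is therefore compositional.
\end{proof}

\section{Structures over generating $\infty$-categories}\label{secpresheaves}

Now let $\B=\PC$ for a small $\infty$-category $\C$ with Yoneda embedding $y$. Let $\OC$ be the diagram $C\mapsto\PC_{/yC}$ on $\C^{op}$.

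\subsection{Sheaves of $\OC$-ideals}

A cocontinuous left exact functor between $\infty$-toposes is \emph{\'etale} if it is equivalent to one of the form $X\times-\colon\E\to\E_{/X}$.

\begin{definition}[{\cite[Section 5.1]{St}}]
A \emph{sheaf of accessible $\OC$-ideals} is a $\C^{op}$-indexed diagram $\E$ of $\infty$-toposes and \'etale functors, together with a natural geometric embedding $\rho\colon\OC\to\E$. The latter is a natural transformation whose components are left exact reflective localizations, and whose right adjoints also commute with the transition functors. Equivalences of such sheaves are taken under $\OC$.
\end{definition}

\begin{theorem}\label{ideals}
The equivalence classes of sheaves of accessible $\OC$-ideals form an ordered class isomorphic to $\Cong(\PC)$.
\end{theorem}

\begin{proof}
The images of the right adjoints form a reflective system of accessible left exact localizations on $\OC$. It determines $\rho$, which is the pointwise localization of $\OC$ at the local equivalences. By Proposition~\ref{key}, with $\G$ the representables, the system comes from a unique congruence. Conversely, given a congruence, corestrict the monad of its system to the subfunctor of local objects. This gives a natural geometric embedding. By Lemma~\ref{slice} the transition functors of its codomain are base change functors between slices of an $\infty$-topos, hence \'etale.
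\end{proof}

\begin{remark}
The congruences in Theorems~\ref{closure}, \ref{lt} and \ref{ideals} were constructed without using compositionality or \'etaleness. These conditions thus follow from the remaining axioms.
\end{remark}

\begin{remark}\label{remnatural}
Both adjoints are natural in \cite[Definition 2.2 and the proof of Proposition 5.2]{St}, and naturality of the left adjoints alone would not suffice. For $\C=\{0\to1\}$, let $\E(1)=\OC(1)$ and let $\E(0)$ be the terminal $\infty$-category. The transition functor is \'etale and the reflectors are natural, but no localization of $\PC$ induces this pair.
\end{remark}

\subsection{Geometric kernels}

\begin{definition}[{\cite[Section 5.2]{St}}]
An \emph{accessible geometric kernel} on $\C$ is a family of full subcategories $J(C)\subseteq\PC_{/yC}$ with the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item The family is stable under base change along maps of $\C$.
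\item Each $J(C)$ is closed under finite limits.
\item Each $J(C)$ is generated by a set under filtered colimits.
\item Let $J_C$ consist of the maps $S\to yD$ in $J(D)$, regarded as maps over $yC$ by way of arbitrary $D\to C$. Then $J(C)$ consists exactly of the objects sent to a terminal object by the reflective localization $\rho_C$ of $\PC_{/yC}$ at $J_C$.
\end{enumerate}
Kernels are ordered by inclusion.
\end{definition}

Filtered $\infty$-categories are weakly contractible, so a filtered colimit in a slice is also a colimit of the corresponding arrows. By (K3), the class $J_C$ thus has the same strong saturation as some set, and $\rho_C$ exists.

\begin{theorem}\label{kernels}
The accessible geometric kernels on $\C$ form an ordered class isomorphic to $\Cong(\PC)$.
\end{theorem}

\begin{proof}
We repeatedly use the following consequence of universality of colimits.
\begin{itemize}
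\item[$(\dagger)$] A map $u\colon X\to Y$ is the colimit of its base changes $X\times_YyD\to yD$ to representables. This holds in $\PC$ and in any slice in which $u$ lies.
\end{itemize}

Given a congruence $W$, let $J(C)$ consist of the maps in $W$ with codomain $yC$. Then (K1) is clear. The subcategory $J(C)$ is the preimage of the terminal objects under the left exact cocontinuous reflector of Lemma~\ref{slice}. So it is closed under finite limits and filtered colimits, and it is accessible by \cite[Proposition 5.4.6.6]{HTT}. This gives (K2) and (K3). We have $J_C\subseteq W_{/yC}$, and by $(\dagger)$ every map in $W_{/yC}$ is a colimit of maps in $J_C$. Hence $\rho_C$ is that same reflector, which gives (K4). Also by $(\dagger)$, a map lies in $W$ if and only if all its base changes to representables lie in $J$.

Conversely, given a kernel $J$, let $W$ be the class of maps all of whose base changes to representables lie in $J$. It contains the equivalences and is stable under base change. By (K1), its members with codomain $yC$ are exactly the objects of $J(C)$. The two assignments preserve inclusions, so they are inverse order isomorphisms once we show that $W$ is strongly saturated and of small generation. By $(\dagger)$,
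\begin{equation}\label{inverts}
\rho_C\text{ inverts every map in }W_{/yC}.
\end{equation}

\emph{Colimits.} Let $u\colon X\to Y$ be a colimit of maps $u_k\colon X_k\to Y_k$ in $W$, and take a map $yC\to Y$. Then $X\times_YyC\to yC$ is the colimit, over $yC$, of the maps $X_k\times_YyC\to Y_k\times_YyC$. These are base changes of the $u_k$. By \eqref{inverts}, $\rho_C$ inverts them and hence their colimit, which therefore lies in $J(C)$ by (K4). So $u\in W$. Closure under pushouts follows, since a pushout of $u$ is a colimit of $u$ and two identities.

\emph{2-out-of-3.} Let $u\colon X\to Y$ and $v\colon Y\to Z$ be maps. For a map $yC\to Z$, write $X_C\to Y_C$ for the base change of $u$ along it. If $u\in W$, then $\rho_C$ inverts $X_C\to Y_C$ by \eqref{inverts}, so $X_C\in J(C)$ if and only if $Y_C\in J(C)$ by (K4). Thus $vu\in W$ if and only if $v\in W$. Suppose instead that $v$ and $vu$ lie in $W$. A map $yC\to Y$ yields a map $yC\to Z$ and a section of $Y_C\to yC$, and
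\[X\times_YyC\simeq X_C\times_{Y_C}yC.\]
This is a pullback of objects of $J(C)$, so it lies in $J(C)$ by (K2). Thus $u\in W$.

\emph{Small generation.} The strong saturation of the union of the generating sets in (K3) is contained in $W$ and contains every $J(C)$. By $(\dagger)$ it is all of $W$.
\end{proof}

\begin{remark}\label{remaccessible}
In \cite{St} condition (K3) is phrased as ``finitely accessible'' and then explained as generation by a set under filtered colimits. The proof above shows that it is equivalent to require $J(C)$ to be accessible and closed under filtered colimits.

One cannot require $\omega$-accessibility. Let $\C$ be the poset of open subsets of $\mathbb{R}$ and $J$ the kernel of ordinary sheafification. If $J(\mathbb{R})$ were $\omega$-accessible, some compact object $X\in J(\mathbb{R})$ would map to the covering sieve $S$ of bounded opens. Choose nonempty opens $V_k\subseteq(k,k+1)$ with $X(V_k)\neq\emptyset$. The bounded opens containing no $V_k$ with $k\geq n$ form covering sieves $S_n$ with increasing union $S$. Then $X\to S$ factors through some $S_n$, although $S_n(V_n)=\emptyset$.
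\end{remark}

\end{document}
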